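\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\dR}{\mathbb{R}}
\newcommand{\dH}{\mathbb{H}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\prfstep}[1]{\par\medskip\noindent\textbf{#1.}\ }

\title{Convergence of adiabatic metadynamics:\\ a short proof by an explicit Lyapunov function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By exhibiting an explicit Lyapunov function for its generator, we give a short
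proof of the theorem of Jourdain, Leli\`evre and Zitt on the exponential
ergodicity of adiabatic metadynamics on a discrete segment. Their ergodic
theorem and central limit theorem follow. The proof does not use the Ray--Knight
representation, and it works on every finite connected graph, including the
discrete circle, for which they conjectured the result.
\end{abstract}

\section*{Introduction}

The purpose of this note is to give an elementary proof that metadynamics on a
discrete state space converges exponentially fast to equilibrium in the
adiabatic case.

Metadynamics~\cite{LP02} is a sampling method in which a walker raises the
energy landscape wherever it stays, and so pushes itself out of the wells. When
the landscape is raised at a constant rate, the accumulated penalty keeps
fluctuating, and its time average is used to estimate minus the free energy.
Jourdain, Leli\`evre and Zitt~\cite{JLZ21} justified this procedure on a
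discrete segment in the \emph{adiabatic} case, where the penalized variable has
its own Markov dynamics. Their main theorem states that the pair formed by the
current landscape and the walker is exponentially ergodic. The prefactor in
their bound is $e^{\chi S}$, where $S$ is the amount of ``computational sand''
that would level the initial landscape.

Their proof, the only one we know of, shows that $e^{\chi S}$ decreases in mean
over a long time that depends on the starting point. To do so, it finds a scale
on which the landscape splits into plateaus and cliffs, describes the local
times by the Ray--Knight representation of T\'oth and Vet\H{o}~\cite{TV11},
proves that the auxiliary process in this representation is itself exponentially
ergodic, and passes through a chain sampled at state-dependent times. The
Ray--Knight representation is not available on the circle, and that case is left
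as a conjecture in \cite[Remark~2]{JLZ21}. More recently, Eberle and
L\"orler~\cite{EL25} obtained quantitative $L^2$ convergence rates on the
circle, for a walk with different jump rates and additional refreshment jumps.

We replace all the steps just listed by one pointwise inequality. If $h$ is the
centered landscape and $i$ the position of the walker, then for an explicit
$\theta$ the function
\[
  V(h,i)=e^{\beta h_i}\sum_{k}\sum_{j\sim k}e^{\theta(2h_k-h_j)}
\]
satisfies $LV\le -V$ outside a compact set, $L$ being the generator. The
verification takes half a page, and Harris' theorem then gives the result. No
statement from \cite{JLZ21} or \cite{TV11} is used. Besides Harris' theorem, we
only quote Birkhoff's theorem and the martingale central limit theorem, both for
the results on time averages.

Section~\ref{sec:results} presents the model, the results and the Lyapunov
function. The proofs are given in Section~\ref{sec:proofs}. Numbered references
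to \cite{JLZ21} are to its arXiv version.

\section{Consistency of adiabatic metadynamics on a finite graph}\label{sec:results}

\subsection{The model}

Let $\beta>0$, $K\ge1$ and $n=K+1$. Fix a connected simple graph on
$\{0,\dots,K\}$, and write $j\sim k$ when $j$ and $k$ are neighbours. A centered
landscape is an element of
\[
  \dH=\Big\{h=(h_0,\dots,h_K)\in\dR^n:\ \sum_k h_k=0\Big\}.
\]
We equip $\dH$ with the norm $|h|=\max_k|h_k|$ and the Lebesgue measure
$dh=dh_0\cdots dh_{K-1}$. Let $F_i=e_i-\frac1n\one\in\dH$, where $(e_i)$ is the
canonical basis of $\dR^n$ and $\one=(1,\dots,1)$. We study the Markov process
$Z_t=(H_t,I_t)$ on $\dH\times\{0,\dots,K\}$ with generator
\begin{equation}\label{eq:L}
  Lf(h,i)=\partial_{F_i}f(h,i)+\sum_{j\sim i}e^{\beta(h_i-h_j)}\big(f(h,j)-f(h,i)\big),
\end{equation}
where $\partial_{F_i}$ is the derivative in the direction $F_i$. Thus
\[
  H_t=H_0+\ell_t-\frac tn\one,\qquad\text{where }\ \ell_t(k)=\int_0^t1_{\{I_u=k\}}\,du,
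\]
and the walker leaves its current site at the total rate
\[
  r(h,i)=\sum_{j\sim i}e^{\beta(h_i-h_j)}.
\]
Since $|H_t-H_0|\le t$, the process started from a point stays in a
deterministic compact set during any bounded time interval. Hence jumps do not
accumulate, and Dynkin's formula applies to every function that is $C^1$ in $h$,
whatever its growth. We write $P_t$ for the semigroup and $\dP_\nu$ for the law
of the process with initial distribution $\nu$.

With $h^*=\max_kh_k\ge0$, the amount of sand needed to level $h$ is
\begin{equation}\label{eq:S}
  S(h)=\sum_k(h^*-h_k)=nh^*,\qquad\text{and}\qquad |h|\le S(h)\le n|h|.
\end{equation}

\begin{rem}[The segment]\label{rem:segment}
Suppose that the edges are the pairs $\{k-1,k\}$, $1\le k\le K$. The formula
$x_k=h_k-h_{k-1}$ defines a linear bijection from $\dH$ to $\dR^K$. While the
walker is at $k$, the coordinate $x_k$ increases and $x_{k+1}$ decreases at unit
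speed, and the jumps to $k-1$ and $k+1$ have rates $e^{\beta x_k}$ and
$e^{-\beta x_{k+1}}$. This is the process $(X_t,I_t)$ of
\cite[Theorem~1.5]{JLZ21}. The same bijection turns $S$, and the measure $\mu$
below, into the objects denoted by these letters in \cite{JLZ21}.
\end{rem}

\begin{rem}[Free energy profile and deposition rate]\label{rem:landscape}
In a profile $A\in\dR^n$ and with deposition rate $\gamma>0$, the penalty is
$\Psi_t=\Psi_0+\gamma\ell_t$, and the walker jumps from $i$ to $j\sim i$ at rate
$\exp(\beta(A_i+\Psi_t(i)-A_j-\Psi_t(j)))$. If $H_t$ is the vector
$(A+\Psi_t)/\gamma$ minus its mean, then $(H_t,I_t)$ has
generator~\eqref{eq:L} with $\beta\gamma$ in place of $\beta$. As in
\cite{JLZ21}, it therefore suffices to study~\eqref{eq:L}.
\end{rem}

\subsection{Longtime convergence results}

For the segment, the five statements below are Proposition~1.3,
Theorems~1.5--1.7 and Corollary~1.8 of \cite{JLZ21}, where
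Theorem~\ref{thm:main} is stated for one particular value of $\chi$.

\begin{prop}[Invariant measure]\label{prop:mu}
Let $\Phi(h)=\frac2\beta\sum_{\{j,k\}}\cosh(\beta(h_j-h_k))$, the sum running
over the edges. The probability measure $\mu$ proportional to
$e^{-\Phi(h)}dh\otimes\sum_i\delta_i$ is well defined and invariant, and
$\int e^{cS}d\mu<\infty$ for every $c>0$.
\end{prop}

The main result is the following. We normalize the total variation distance so
that it is at most~$1$.

\begin{thm}[Exponential ergodicity]\label{thm:main}
For every $\chi>0$ there exist $\delta>0$ and $C<\infty$ such that, for all
starting points $(h,i)$ and all $t\ge0$,
\[
  \|P_t((h,i),\cdot)-\mu\|_{TV}\le C\,e^{\chi S(h)}\,e^{-\delta t}.
\]
\end{thm}

The time averages of a measurable function $f$ make sense under $\dP_\nu$ when
\begin{equation}\label{eq:finite}
  \dP_\nu\Big[\int_0^t|f(Z_u)|\,du<\infty\text{ for all }t\ge0\Big]=1.
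\end{equation}
This holds for every $\nu$ if $f$ is locally bounded.

\begin{thm}[Ergodic limit]\label{thm:lln}
If $f\in L^1(\mu)$ and \eqref{eq:finite} holds, then
$\frac1t\int_0^tf(Z_u)\,du\to\int f\,d\mu$ as $t\to\infty$, $\dP_\nu$-almost
surely.
\end{thm}

\begin{thm}[Central limit theorem]\label{thm:clt}
Let $f\in L^p(\mu)$ for some $p>2$, with $\int f\,d\mu=0$. The integral
$c_f=2\int_0^\infty\dE_\mu[f(Z_0)f(Z_t)]\,dt$ is absolutely convergent and
nonnegative. If \eqref{eq:finite} holds, the law of
$t^{-1/2}\int_0^tf(Z_u)\,du$ under $\dP_\nu$ converges to $\cN(0,c_f)$ as
$t\to\infty$.
\end{thm}

\begin{cor}[Recovering the free energy]\label{cor:learn}
In the setting of Remark~\ref{rem:landscape}, for any initial distribution and
any sites $j,k$, the average $D_t=\frac1t\int_0^t(\Psi_u(k)-\Psi_u(j))\,du$
converges almost surely to $A_j-A_k$, and $\sqrt t\,(D_t+A_k-A_j)$ converges in
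law to a centered Gaussian whose variance does not depend on the initial
distribution.
\end{cor}

\subsection{A key tool: an explicit Lyapunov function}

Set $\theta=n(n+\beta)$ and
\begin{equation}\label{eq:V}
  V(h,i)=e^{\beta h_i}\,U(h),\qquad U(h)=\sum_k\sum_{j\sim k}e^{\theta(2h_k-h_j)}.
\end{equation}

\begin{thm}[Drift inequality]\label{thm:drift}
Let $\cK$ be the compact set $\{(h,i):\ h^*\le 2^K\beta^{-1}\ln(2\theta)\}$.
There exists $b\in(0,\infty)$ such that
\[
  e^{S}\le V\le n^2e^{2\theta S}\qquad\text{and}\qquad LV\le -V+b\,1_{\cK}.
\]
\end{thm}

Let us explain the choice~\eqref{eq:V}. Since the mean level rises at speed
$1/n$, each exponent $2h_k-h_j$ decreases unless the walker is at $k$. The same
would be true of the exponents $h_k$, which give a function comparable to a
power of $e^S$. However, the highest site may lie in the middle of a plateau,
where nothing hurries the walker away. The quantity $2h_k-h_j=h_k+(h_k-h_j)$
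rewards steepness as well as height, and when $h$ is large it is maximal at the
top of a high cliff. So $U$ can only grow when the jump rate $r$ is large. The
factor $e^{\beta h_i}$ compensates for this growth, because its jumps contribute
exactly $\deg(i)-r(h,i)$ to $LV/V$.

\begin{rem}[Related ideas]
The function $S$, the idea of exponentiating it, and the role of the cliff that
borders a plateau come from \cite{JLZ21}. Correcting an exponential function by
a factor that depends on the discrete variable is a standard device for
piecewise deterministic processes: see \cite{BR17,BRZ19}, and the three-state
model in \cite[Section~2.2.2]{JLZ21}. Centered local times are also the
coordinates used in \cite{EL25}. The new ingredient is the
function~\eqref{eq:V}; the other arguments below are classical.
\end{rem}

\begin{rem}[Return times]
The bound on return times in \cite[Theorem~1.9]{JLZ21} is not needed here, but
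it also follows from Theorem~\ref{thm:drift}. Let
$\tau(\eta)=\inf\{t\ge\eta:Z_t\in\cK\}$. The process $e^tV(Z_t)$ stopped at
$\tau(0)$ is a supermartingale and $V\ge1$, so $\dE_z[e^{\tau(0)}]\le V(z)$. The
Markov property and \eqref{eq:PtV} below give
$\dE_z[e^{\tau(\eta)}]\le e^\eta(V(z)+b)$. By Jensen's inequality,
$\dE_{(h,i)}[e^{a\tau(\eta)}]\le Ce^{\chi S(h)}$ for $a=\min(1,\chi/(2\theta))$.
\end{rem}

\section{Mathematical analysis}\label{sec:proofs}

We first write down the density of a trajectory. It yields the invariant measure
(Section~\ref{sec:mu}) and a minorization on compact sets
(Section~\ref{sec:small}). The main results are deduced from these facts and
from Theorem~\ref{thm:drift} in Section~\ref{sec:main}. The proof of
Theorem~\ref{thm:drift}, in Section~\ref{sec:drift}, can be read independently.

\subsection{The invariant measure --- Proposition~\ref{prop:mu}}\label{sec:mu}

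By connectedness, some edge satisfies $|h_j-h_k|\ge|h|/n$. Hence
$\Phi(h)\ge\frac2\beta\cosh(\beta|h|/n)$, and $\int e^{cS-\Phi}dh<\infty$ for
all $c\ge0$ by~\eqref{eq:S}.

A trajectory on $[0,t]$ is coded by its initial landscape $h$, the walk
$w=(i_0,\dots,i_N)$ of its successive sites, and its holding times
$s=(s_0,\dots,s_N)$. The latter lie in the simplex
$\Delta_N(t)=\{s\in(0,\infty)^{N+1}:\sum_qs_q=t\}$, which carries the
permutation invariant measure $ds=ds_0\cdots ds_{N-1}$ (a unit mass if $N=0$).
Starting from $(h,i_0)$, the probability of following $w$ with holding times in
$ds$ is $p(h,w,s)\,ds$, where
\begin{equation}\label{eq:density}
  p(h,w,s)=\exp\Big(-\int_0^tr(H_u,I_u)\,du\Big)\prod_{q=1}^Ne^{\beta(H_{t_q}(i_{q-1})-H_{t_q}(i_q))},
  \qquad t_q=s_0+\dots+s_{q-1}.
\end{equation}

We now reverse time and turn the landscape upside down, a symmetry known for
self-repelling walks as Yaglom reversibility~\cite{HTV12}. The trajectory
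$(-H_{t-u},I_{t-u})_{0\le u\le t}$ is coded by $(h',w',s')$, where $w'$ and $s'$
are $w$ and $s$ read backwards, and $h'=-H_t=-h-\sum_qs_qF_{i_q}$. This
involution preserves the measure $\sum_wdh\,ds$. It also preserves the product
in~\eqref{eq:density}, since both the direction of each jump and the sign of the
landscape are changed. Finally,
\[
  r(h,i)-r(-h,i)=2\sum_{j\sim i}\sinh(\beta(h_i-h_j))=\partial_{F_i}\Phi(h),
\]
and integrating along the trajectory gives
\[
  \Phi(H_0)+\int_0^tr(H_u,I_u)\,du=\Phi(H_t)+\int_0^tr(-H_u,I_u)\,du.
\]
As $\Phi$ is even, we obtain $e^{-\Phi(h)}p(h,w,s)=e^{-\Phi(h')}p(h',w',s')$.
Under $\dP_\mu$, the initial point $(-H_t,I_t)$ of the reversed trajectory
therefore has law $\mu$. By evenness again, so does $(H_t,I_t)$.\qed

\subsection{A minorization on compact sets}\label{sec:small}

Random jump times are the usual source of densities for piecewise deterministic
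processes, see for example~\cite{BLMZ15}. Here the density can be bounded
directly. Let $\rho$ be the uniform probability measure on
$\{h\in\dH:|h|\le1\}\times\{K\}$.

\begin{lem}\label{lem:small}
Let $R>0$ and $T=n(R+2)$. There exists $\alpha\in(0,1)$ such that
$P_T((h,i),\cdot)\ge\alpha\rho$ whenever $|h|\le R$.
\end{lem}

\begin{proof}
It is enough to treat each $i$ separately. Fix a walk $w=(i_0,\dots,i_N)$ from
$i$ to $K$ that visits every site, and let $d_k\ge1$ be its number of visits to
$k$. Up to time $T$ we have $|H_u|\le R+T$, so \eqref{eq:density} gives
$p(h,w,s)\ge c>0$, uniformly in $|h|\le R$ and $s\in\Delta_N(T)$.

The local times at time $T$ are $\ell(k)=\sum_{q:\,i_q=k}s_q$. Since
$\Delta_{d-1}(u)$ has mass $u^{d-1}/(d-1)!$, the image of $ds$ under
$s\mapsto\ell$ has density $\prod_k\ell(k)^{d_k-1}/(d_k-1)!$ on $\Delta_K(T)$.
Now $H_T=h+\ell-(R+2)\one$ is a translate of $\ell$. It takes a given value
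$y\in\dH$ with $|y|\le1$ for $\ell=y-h+(R+2)\one$, a point of $\Delta_K(T)$ whose
coordinates are all at least $1$. Hence
$P_T((h,i),dy\times\{K\})\ge c\,dy/\prod_k(d_k-1)!$ on $\{|y|\le1\}$.
\end{proof}

\subsection{Proof of the main results}\label{sec:main}

We use Harris' theorem in the following form.

\begin{thm}[{\cite[Theorem~1.2]{HM11}}]\label{thm:harris}
Let $P$ be a Markov kernel and $V$ a measurable function with values in
$[0,\infty)$. Assume that $PV\le\kappa V+B$ for some $\kappa\in(0,1)$ and
$B\ge0$. Assume also that there are $R>2B/(1-\kappa)$, $\alpha\in(0,1)$ and a
probability measure $\rho$ such that $P(z,\cdot)\ge\alpha\rho$ whenever
$V(z)\le R$. Then $P$ has a unique invariant probability measure $\pi$, and
there are $C<\infty$ and $\lambda\in(0,1)$ such that
$\|P^m(z,\cdot)-\pi\|_{TV}\le C\lambda^m(1+V(z))$ for all $z$ and all integers
$m\ge0$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
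By Theorem~\ref{thm:drift} and Dynkin's formula applied to $e^tV(Z_t)$,
\begin{equation}\label{eq:PtV}
  P_tV\le e^{-t}V+b(1-e^{-t}).
\end{equation}
Take $R=2b+1$ and $T=n(R+2)$. Since $V(h,i)\ge e^{S(h)}\ge|h|$,
Lemma~\ref{lem:small} and \eqref{eq:PtV} show that Theorem~\ref{thm:harris}
applies to $P_T$, and $\pi=\mu$ by Proposition~\ref{prop:mu}. The distance to
$\mu$ is nonincreasing in time and $V\le n^2e^{2\theta S}$, so there are
$C_0<\infty$ and $\delta_0>0$ such that
\[
  \|P_t((h,i),\cdot)-\mu\|_{TV}\le C_0\,e^{2\theta S(h)-\delta_0t}\qquad\text{for all }t\ge0.
\]
Let $a=\min(1,\chi/(2\theta))$. The left-hand side lies in $[0,1]$, so it is at
most its own $a$-th power. This gives the result with $C=C_0^a$ and
$\delta=a\delta_0$.
\end{proof}

Two consequences of Theorem~\ref{thm:main} will be used for time averages.
First, the stationary process is mixing, so that under $\dP_\mu$ the time shifts
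are ergodic, in continuous time as well as at integer times. Second, for any
$\nu$, dominated convergence gives $\varepsilon_s:=\|\nu P_s-\mu\|_{TV}\to0$ as
$s\to\infty$. By the Markov property, the law of $(Z_{s+u})_{u\ge0}$ under
$\dP_\nu$ is within $\varepsilon_s$ of $\dP_\mu$ in total variation.

\begin{proof}[Proof of Theorem~\ref{thm:lln}]
Let $\Gamma$ be the set of trajectories along which $f$ is locally integrable
and its time averages converge to $\int f\,d\mu$. Birkhoff's theorem gives
$\dP_\mu[\Gamma]=1$. By \eqref{eq:finite}, $\dP_\nu$-almost every trajectory
whose shift by $s$ belongs to $\Gamma$ is itself in $\Gamma$. Hence
$\dP_\nu[\Gamma]\ge1-\varepsilon_s$ for every $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
We use the classical martingale approximation, as in~\cite{Bha82}. We may assume
$p<\infty$, and we write $\|\cdot\|_q$ for the norm of $L^q(\mu)$. Split $f$
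into $f1_{\{|f|\le a\}}$ and $f1_{\{|f|>a\}}$, and center both parts. Apply
Theorem~\ref{thm:main} with $\chi=1$ to the first, and the contraction property
of $P_t$ in $L^2(\mu)$ to the second:
\[
  \|P_tf\|_2\le 2aC\|e^S\|_2\,e^{-\delta t}+a^{1-p/2}\|f\|_p^{p/2}.
\]
The choice $a=e^{\delta t/2}$ shows that $\|P_tf\|_2$ decays exponentially. Thus
the integral defining $c_f$ converges absolutely, and $J_t=\int_0^tf(Z_u)\,du$
satisfies
\begin{equation}\label{eq:var}
  \frac1t\,\dE_\mu[J_t^2]=2\int_0^t\Big(1-\frac ut\Big)\dE_\mu[f(Z_0)f(Z_u)]\,du
  \xrightarrow[t\to\infty]{}c_f.
\end{equation}
In particular $c_f\ge0$. Moreover $g=\int_0^\infty P_tf\,dt$ belongs to
$L^2(\mu)$, and $g-P_1g=\int_0^1P_uf\,du$. Under $\dP_\mu$, the sequence
$Y_m=J_m+g(Z_m)-g(Z_0)$ is therefore a square integrable martingale with
stationary ergodic increments. For any such martingale, $Y_m/\sqrt m$ converges
in law to $\cN(0,\dE_\mu[Y_1^2])$, see~\cite{Bil61}. The difference
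$J_t-Y_{\lfloor t\rfloor}$ is bounded in $L^2(\dP_\mu)$ by $2\|g\|_2+\|f\|_2$.
Hence $\dE_\mu[Y_1^2]=\lim_m\dE_\mu[Y_m^2]/m=c_f$ by~\eqref{eq:var}, and the
theorem holds for $\nu=\mu$.

For a general $\nu$, fix $s$ and a bounded Lipschitz function $\varphi$. By
\eqref{eq:finite}, $J_s/\sqrt t\to0$ almost surely as $t\to\infty$. The law of
$J_t-J_s$ under $\dP_\nu$ is within $\varepsilon_s$ of the law of $J_{t-s}$
under $\dP_\mu$. Therefore
\[
  \limsup_{t\to\infty}\Big|\dE_\nu\big[\varphi(J_t/\sqrt t)\big]-\int\varphi\,d\cN(0,c_f)\Big|
  \le2\varepsilon_s\sup|\varphi|,
\]
and we let $s\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:learn}]
We have $\Psi_t(k)-\Psi_t(j)+A_k-A_j=f(Z_t)$ with $f(h,i)=\gamma(h_k-h_j)$. This
function is continuous, has moments of all orders under $\mu$, and is centered
because $\Phi$ is even. Apply Theorems~\ref{thm:lln} and~\ref{thm:clt}, with
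$\beta\gamma$ in place of $\beta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:drift}}\label{sec:drift}

Fix $(h,i)$, and let $M=\max_k\max_{j\sim k}(2h_k-h_j)$, so that
$e^{\theta M}\le U(h)\le n^2e^{\theta M}$.

\prfstep{Step 1: the size of $M$}
Choosing for $k$ a highest site shows that $M\ge h^*$. All the coordinates of
$h$ lie in $[-Kh^*,h^*]$, so $M\le(n+1)h^*$ and
\[
  e^{(\theta-K\beta)h^*}\le V(h,i)\le n^2e^{(\beta+(n+1)\theta)h^*}.
\]
Since $S=nh^*$, $\theta-K\beta\ge n$ and $\beta+(n+1)\theta\le2n\theta$, this
gives the stated bounds on $V$.

By the definition of $M$, we have $M-h_j\le2(M-h_k)$ whenever $j\sim k$. Iterate
this along a path of at most $K$ edges, from a highest site to a site $j$ with
$h_j\le0$. We get $h^*\le M\le M-h_j\le2^K(M-h^*)$, that is,
\begin{equation}\label{eq:gap}
  M-h^*\ge2^{-K}h^*.
\end{equation}

\prfstep{Step 2: the drift}
A jump from $i$ to $j$ has rate $e^{\beta(h_i-h_j)}$ and multiplies $V$ by
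$e^{\beta(h_j-h_i)}$. Hence
\begin{equation}\label{eq:LV}
  \frac{LV}{V}=\beta\Big(1-\frac1n\Big)+\frac{\partial_{F_i}U}{U}+\sum_{j\sim i}\big(1-e^{\beta(h_i-h_j)}\big)
  \le\beta+K-r(h,i)+\frac{\partial_{F_i}U}{U}.
\end{equation}
Since $\partial_{F_i}(2h_k-h_j)=2\cdot1_{\{k=i\}}-1_{\{j=i\}}-\frac1n$ and
$U\ge e^{\theta M}$,
\[
  \frac{\partial_{F_i}U}{U}\le-\frac\theta n+2\theta\sum_{j\sim i}e^{\theta(2h_i-h_j-M)}.
\]
In the last sum the exponents are nonpositive, so replacing $\theta$ by the
smaller number $\beta$ can only increase them:
\[
  \sum_{j\sim i}e^{\theta(2h_i-h_j-M)}\le\sum_{j\sim i}e^{\beta(2h_i-h_j-M)}
  =e^{-\beta(M-h_i)}\,r(h,i)\le e^{-\beta2^{-K}h^*}\,r(h,i),
\]
where we used $h_i\le h^*$ and~\eqref{eq:gap}. Inserting this in~\eqref{eq:LV},
and recalling that $\theta/n=\beta+K+1$, we obtain
\[
  \frac{LV}{V}\le-1-\Big(1-2\theta\,e^{-\beta2^{-K}h^*}\Big)\,r(h,i).
\]
Outside $\cK$ the bracket is positive, so $LV\le-V$ there. On the compact set
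$\cK$, the continuous function $LV+V$ is bounded above by some $b>0$.\qed

\end{document}
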